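\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ad}{Ad}

\begin{document}

\title[Pieri Formulas for Weyl Characters]
{Pieri Formulas for Weyl Characters and Macdonald's Spherical Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 05E05; Secondary 33D52, 17B10, 20C08}
\keywords{Hall-Littlewood polynomials, Pieri formulas, Weyl characters, root systems, principal nilpotent, fake degrees}


\begin{abstract}
We expand the product of a Macdonald spherical function and an arbitrary Weyl character, for any irreducible reduced root system. For equal parameters the formula has one term for each vector in a basis of the representation, and the coefficient of each term is a single power of $t$. This yields a complete system of cancellation-free Pieri formulas in all types, the exceptional ones included. For small weights the coefficients are evaluated in closed form as Molien sums. For unequal parameters we show that no positive formula of this kind exists, and we give a trace formula for the parameters that arise by folding.
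\end{abstract}

\maketitle

\section{Introduction}\label{sec1}
A Pieri formula is at its most useful when the multipliers are canonical and the coefficients can be read off without cancellations. The model is the formula of Morris for the Hall-Littlewood polynomials \cite{mor}. Its multipliers are the fundamental characters of $GL(n)$, and its coefficients are products of Gaussian binomials. For the Hall-Littlewood polynomials of other root systems, i.e. Macdonald's spherical functions \cite{mac,nel-ram}, van Diejen and Emsiz \cite{die-ems:pieri} found a Pieri formula for each \emph{small} dominant weight. Their multipliers are $t$-dependent combinations of orbit sums and their coefficients are alternating sums over chains of weights. In the exceptional types the small weights do not suffice to generate the invariant ring.

Here we take as multiplier the character $\chi_\omega$ of an arbitrary irreducible representation $V$, and show that for equal parameters
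\[
\chi_\omega P_\lambda=\sum_{i=1}^{\dim V}t^{d_i}P_{(\lambda+\gamma_i)_+}.
\]
The $\gamma_i$ are the weights of $V$ and $\mu_+$ is the dominant weight in the Weyl orbit of $\mu$. The exponents $d_i$ are a rearrangement of the heights of the weights, and the rearrangement is read off from the pivots of a single matrix: the exponential of a principal nilpotent element acting in $V$. Thus the restriction to small weights disappears, and so do the signs. We evaluate the exponents explicitly in two situations: for all small weights $\omega$, by a Molien sum, and for arbitrary $\omega$ when $\lambda$ stays away from certain faces of codimension two, by a statistic on the crystal. The formula of \cite{die-ems:pieri} allows unequal parameters. For these we show that positivity fails, and we prove a version with traces for the parameters obtained by folding a simply laced root system.

Several earlier results are close to ours. Products of spherical functions are given for all weights by sums over folded galleries \cite{sch,ram,gau-lit}, and there is a $q$-analogue \cite{yip}. These sums involve powers of $1-t$ and are not free of cancellations as polynomials in $t$. That multiplication by $\chi_\omega$ is positive in powers of $t$ follows from the positivity theorems for Hecke algebras in \cite{dye-leh,gro-hai}; our concern is a formula for the coefficients. For $\lambda=0$ they are renormalized Kostka-Foulkes polynomials, and the idea of computing these with a principal nilpotent element is Brylinski's \cite{bry} (cf. also \cite{jos-let-zel}). Our proof uses the description of equivariant intersection cohomology due to Ginzburg and to Yun and Zhu \cite{gin,yun-zhu}, a reduction to rank one in the manner of \cite{gin-ric}, and wall-crossing relations that Patimo found for hyperbolic localization \cite{pat}.

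The material is arranged as follows. Section \ref{sec2} contains the statements. In Section \ref{sec3} we show that any solution of the wall-crossing relations gives a Pieri formula. Such a solution is supplied in Section \ref{sec4} by the graded ranks of certain free modules, whose properties are established in Section \ref{sec5}. The closed forms and the results on unequal parameters are derived in Section \ref{sec6}. A computation in rank one is placed in an appendix.

\section{Pieri formula for Weyl characters}\label{sec2}

Let $R$ be an irreducible reduced crystallographic root system of rank $n$, spanning a Euclidean space $E$. We write $W$, $P$, $R^+$ and $P^+$ for the Weyl group, the weight lattice, the positive roots and the dominant weights, and $\leq$ for the dominance order. Let $\rho^\vee$ be half the sum of the positive coroots and put $\hgt(\mu):=\langle\mu,\rho^\vee\rangle$. The stabilizer of $\mu\in P$ is $W_\mu$, the set of roots orthogonal to $\mu$ is $R_\mu$, and the dominant element of $W\mu$ is $\mu_+$. Given a $W$-invariant multiplicity function $t:R\to(0,1)$, put
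\[
\tau(\mu):=\prod_{\alpha\in R^+}t_\alpha^{\langle\mu,\alpha^\vee\rangle/2},
\qquad
W(t):=\sum_{w\in W}\prod_{\substack{\alpha\in R^+\\ w\alpha\notin R^+}}t_\alpha .
\]
If the multiplicity function is constant we denote its value by $t$, so $\tau(\mu)=t^{\hgt(\mu)}$.

\begin{definition}[Macdonald Spherical Function \cite{mac}]
For $\lambda\in P^+$,
\begin{equation}\label{P}
P_\lambda:=\frac{\tau(\lambda)}{W(t)}\sum_{w\in W}w\Bigl(e^\lambda\prod_{\alpha\in R^+}\frac{1-t_\alpha e^{-\alpha}}{1-e^{-\alpha}}\Bigr)\in\mathbb{C}[P]^W .
\end{equation}
\end{definition}

With this normalization $P_\lambda$ takes the value $1$ under $e^\mu\mapsto\tau(\mu)$.

Let $\mathfrak g$ be the complex simple Lie algebra with root system $R$. We identify its Cartan subalgebra $\mathfrak h$ with the complexification of $E$, choose root vectors $X_\alpha$, and let $f$ be the sum of the $X_{-\alpha}$ over the simple roots $\alpha$. Throughout, $V$ is the irreducible $\mathfrak g$-module of highest weight $\omega\in P^+$. It has weight spaces $V(\gamma)$, set of weights $\Pi$, and character $\chi_\omega$.

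\begin{definition}[Depth]
The depth $d(v)$ of a nonzero vector $v\in V$ is the largest value of $-\hgt(\gamma)$ for which $\exp(f)v$ has a nonzero component in $V(\gamma)$. We put $d(0):=-\infty$.
\end{definition}

\begin{theorem}[Pieri Formula for Weyl Characters]\label{main:thm}
Let $t$ be constant and let $\lambda,\omega\in P^+$. Let $v_1,\ldots,v_{\dim V}$ be a basis of $V$ with $v_i\in V(\gamma_i)$, numbered so that the weights $(\lambda+\gamma_i)_+$ increase weakly for some total order refining the dominance order. Then
\begin{subequations}
\begin{equation}
\chi_\omega P_\lambda=\sum_{i=1}^{\dim V}t^{d_i}P_{(\lambda+\gamma_i)_+},
\end{equation}
where
\begin{equation}
d_i:=\min\{d(v)\mid v\in v_i+\mathbb{C}v_1+\cdots+\mathbb{C}v_{i-1}\}.
\end{equation}
\end{subequations}
\end{theorem}

The $d_i$ are found by one Gaussian elimination on the columns $\exp(f)v_i$, with the rows sorted by height. The weight $\lambda$ enters only through the order of the columns. Since the fundamental characters freely generate $\mathbb{C}[P]^W$, the theorem provides a complete system of Pieri formulas for every $R$.

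As in \cite{die-ems:pieri}, the weight $\omega$ is called \emph{small} if $\langle\omega,\alpha^\vee\rangle\leq2$ for all $\alpha\in R$. For these weights the elimination can be carried out in closed form. The space $V(\gamma)$ has weight zero for the semisimple subalgebra with root system $R_\lambda\cap R_\gamma$, so it carries an action of the Weyl group $W':=W_\lambda\cap W_\gamma$ of that subalgebra. Let $m_1,\ldots,m_n$ be the degrees of the basic invariants of $W'$ on $E$. The \emph{fake degree}
\begin{equation}\label{fake}
F_{\lambda,\gamma}(t):=\frac{\prod_{j=1}^n(1-t^{m_j})}{|W'|}\sum_{w\in W'}\frac{\tr(w\,|\,V(\gamma))}{\det(1-tw\,|\,E)}\in\mathbb{N}[t]
\end{equation}
is the graded multiplicity of $V(\gamma)$ in the coinvariant algebra of $W'$.

\begin{theorem}[Closed Form for Small Weights]\label{small:thm}
Let $t$ be constant and let $\lambda,\omega\in P^+$ with $\omega$ small. Then
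\begin{equation}\label{small}
\chi_\omega P_\lambda=\sum_{\gamma\in\Pi}t^{-\hgt(\gamma)-\kappa_\lambda(\gamma)}F_{\lambda,\gamma}(t)\,P_{(\lambda+\gamma)_+},
\end{equation}
where $\kappa_\lambda(\gamma)$ is the number of $\alpha\in R^+\cap R_\lambda$ with $\langle\gamma,\alpha^\vee\rangle=-2$.
\end{theorem}

For minuscule $\omega$ this reads $\chi_\omega P_\lambda=\sum_{\gamma\in W\omega}t^{-\hgt(\gamma)}P_{(\lambda+\gamma)_+}$, which in type $A$ is Morris' formula before equal terms are collected. For $\lambda=0$ the coefficient of $P_0$ is a case of Broer's theorem on generalized exponents \cite{bro}.

A second explicit form has no restriction on $\omega$. For integers $l,\varepsilon,\varphi\geq0$ put
\begin{equation}\label{n}
n(l,\varepsilon,\varphi):=\begin{cases}\max(\varepsilon-l,0)&\text{if } \varepsilon\leq l+\varphi,\\ l+2\varphi-\varepsilon+1&\text{if } \varepsilon>l+\varphi.\end{cases}
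\end{equation}

\begin{theorem}[Crystal Form]\label{crystal:thm}
Let $t$ be constant and let $\lambda,\omega\in P^+$. Assume that $\langle\gamma,\alpha^\vee\rangle\leq\langle\lambda,\alpha^\vee\rangle+1$ for all $\gamma\in\Pi$ and all $\alpha\in R^+$ that are not simple. Then
\[
\chi_\omega P_\lambda=\sum_{b}t^{-\hgt(\mathrm{wt}\,b)}\Bigl(\prod_{\alpha\ \mathrm{simple}}t^{\,n(\langle\lambda,\alpha^\vee\rangle,\varepsilon_\alpha(b),\varphi_\alpha(b))}\Bigr)P_{(\lambda+\mathrm{wt}\,b)_+},
\]
where $b$ runs over the crystal of $V$ and $\varepsilon_\alpha,\varphi_\alpha$ are its usual string lengths.
\end{theorem}

Neither the class of multipliers nor the class of multiplicity functions in Theorem \ref{main:thm} can be enlarged without losing positivity, in the following sense. When $R$ has two root lengths, let $r\in\{2,3\}$ be the ratio of their squares, and let $t_s$ and $t_l$ be the multiplicities of the short and the long roots.

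\begin{proposition}\label{sharp:prp}
(i) Let $F\in\mathbb{R}[P]^W$ be independent of $t$. If $FP_0$ has nonnegative coefficients in the basis $P_\nu$ for every constant $t\in(0,1)$, then $F$ is a nonnegative combination of Weyl characters.

(ii) Let $R$ have two root lengths and $n_s$ short simple roots, and let $\omega$ be the dominant short root. There is a weight $\lambda\in P^+$ for which the coefficient of $P_\lambda$ in $\chi_\omega P_\lambda$ equals
\[
n_s-1+t_s-t_l+t_s^{r-1}t_l .
\]
For $t_s=t^a$ and $t_l=t^b$ with $a,b>0$, this is a sum of powers of $t$ only if $a=b$.
\end{proposition}

For $t_l=t_s^r$ a formula survives if dimensions are replaced by traces. These are the parameters of the unramified $p$-adic groups of types ${}^2A_{2n-1}$, ${}^2D_{n+1}$, ${}^2E_6$ and ${}^3D_4$. For $R=B_n,C_n,F_4,G_2$ let $\tilde R=A_{2n-1},D_{n+1},E_6,D_4$, respectively, with its diagram automorphism $\sigma$ of order $r$. We mark objects attached to $\tilde R$ with a tilde. Then $E=\tilde E^\sigma$, $P=\tilde P^\sigma$ and $W=\tilde W^\sigma$, and the roots of $R$ are the sums of the $\sigma$-orbits in $\tilde R$. Lift $\sigma$ to the automorphism of $\tilde{\mathfrak g}$ that permutes the summands of $f$. It acts compatibly on the irreducible $\tilde{\mathfrak g}$-module $\tilde V$ of highest weight $\omega\in P^+$, fixing the highest weight vector. For a $\sigma$-stable subspace $U\subset\tilde V$ put
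\begin{equation}\label{trt}
\tr_tU:=\sum_kt^k\tr\bigl(\sigma\bigm|\{v\in U\mid d(v)\leq k\}/\{v\in U\mid d(v)<k\}\bigr).
\end{equation}

\begin{theorem}[Pieri Formula for Folded Parameters]\label{folded:thm}
Let $t_s=t$, $t_l=t^r$ and $\lambda,\omega\in P^+$. Then
\[
\chi_\omega P_\lambda=\sum_{\nu\in P^+}\bigl(\tr_t\tilde V_{\leq\nu}-\tr_t\tilde V_{<\nu}\bigr)P_\nu ,
\]
where $\tilde V_{\leq\nu}$ and $\tilde V_{<\nu}$ are the sums of the weight spaces $\tilde V(\gamma)$ with $(\lambda+\gamma)_+\leq\nu$ and $(\lambda+\gamma)_+<\nu$, respectively, both conditions being taken relative to $\tilde R$.
\end{theorem}

\begin{remark}
Let $R=A_2$, $\omega=\omega_1+\omega_2$ and $\lambda=\omega_1$. Then $F_{\lambda,0}(t)=1+t$, the other fake degrees are $1$, and Eq. \eqref{small} gives
\[
\chi_\omega P_{\omega_1}=(t^{-2}+t^{-1})P_{2\omega_1+\omega_2}+(t^{-1}+1)P_{2\omega_2}+(1+2t+t^2)P_{\omega_1}.
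\]
The eight exponents are the heights of the weights of the adjoint representation.
\end{remark}

\begin{remark}
By linearity, Eq. \eqref{small} applies to $V=\bigwedge^k\mathbb{C}^{2n}$ for $R=C_n$. In standard coordinates $\gamma\in\{0,\pm1\}^n$, and $V(\gamma)$ is the permutation module on the $j$-element subsets of $Z=\{i\mid\gamma_i=0\}$, where $2j=k-n+|Z|$. With $n_a:=|\{i\in Z\mid\lambda_i=a\}|$ we get Gaussian binomials, as in type $A$:
\[
F_{\lambda,\gamma}(t)=\sum_{j_0+j_1+\cdots=j}\binom{n_0}{j_0}_{t^2}\prod_{a>0}\binom{n_a}{j_a}_t .
\]
\end{remark}

\begin{remark}
Apart from the cases in Theorems \ref{small:thm} and \ref{crystal:thm} and Remark \ref{G2:rem}, our exponents are defined by linear algebra, and we do not obtain them as a statistic on the crystal. For $\lambda=0$ that is the problem of the charge statistic (cf. \cite{pat}). We also do not treat the Macdonald polynomials with $q\neq0$.
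\end{remark}

\section{Pieri formula from wall crossing}\label{sec3}

In this section the multiplicity function is arbitrary. Let $E^\circ$ be the set of $x\in E$ with $\langle x,\alpha^\vee\rangle\notin\mathbb{Z}$ for all $\alpha\in R$. Its connected components are the alcoves.

\begin{definition}[Pieri System]\label{system:def}
A Pieri system for $F=\sum_\gamma F_\gamma e^\gamma\in\mathbb{C}[P]^W$ is a family of numbers $C^x(\gamma)$, $x\in E^\circ$, $\gamma\in P$, depending on $x$ only through its alcove and vanishing for $\gamma$ outside a fixed finite set, with the following properties.
\begin{itemize}
\item[(i)] $C^{wx}(w\gamma)=C^x(\gamma)$ for all $w\in W$.
\item[(ii)] Let $x$ and $x'$ lie in adjacent alcoves, with $\langle x,\alpha^\vee\rangle>k>\langle x',\alpha^\vee\rangle$ for some $\alpha\in R$ and some integer $k\geq0$. Put $m:=\langle\gamma,\alpha^\vee\rangle+k$. If $m=0$, then $C^{x'}(\gamma)=C^x(\gamma)$. If $m<0$, then
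\begin{subequations}
\begin{align}
C^{x'}(\gamma)&=t_\alpha^{-1}C^x(\gamma),\label{wc1}\\
C^{x'}(\gamma)+C^{x'}(\gamma-m\alpha)&=C^x(\gamma)+C^x(\gamma-m\alpha).\label{wc2}
\end{align}
\end{subequations}
\item[(iii)] $C^x(\gamma)=\tau(-\gamma)F_\gamma$ for $x$ sufficiently deep in the dominant chamber.
\end{itemize}
\end{definition}

For constant $t$ the relations in (ii) are, up to normalization, those of \cite{pat}.

\begin{theorem}\label{system:thm}
Let $C$ be a Pieri system for $F$, let $\lambda\in P^+$, and let $x$ lie in an alcove whose closure contains $\lambda$. Then
\[
FP_\lambda=\sum_{\gamma\in P}C^x(\gamma)P_{(\lambda+\gamma)_+}.
\]
\end{theorem}

\begin{proof}
Put $y:=\lambda-x$. This point lies in an alcove $A$ whose closure contains $0$. We use $A$ to define the simple reflections and the length function $\ell$ of the extended affine Weyl group $W\ltimes P$. Each simple reflection $s$ belongs to an affine root $a=\langle\cdot,\alpha^\vee\rangle+j$ that is positive on $A$. The Hecke algebra $\mathcal H$ has a basis $T_w$ with $T_wT_{w'}=T_{ww'}$ when the lengths add, and we normalize it by
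\[
T_s^2=(1-t_\alpha)T_s+t_\alpha .
\]
Let $\mathbf e$ be the nonzero idempotent in the span of the $T_w$, $w\in W$, such that $T_w\mathbf e=\mathbf eT_w=\mathbf e$ for $w\in W$. The module $\mathcal H\mathbf e$ has the basis $[\mu]$, $\mu\in P$, where $[\mu]:=T_w\mathbf e$ for any $w$ with $w(0)=\mu$. We have
\begin{equation}\label{Ts}
T_s[\mu]=\begin{cases}[s\mu]&\text{if } a(\mu)\geq0,\\ t_\alpha[s\mu]+(1-t_\alpha)[\mu]&\text{if } a(\mu)<0.\end{cases}
\end{equation}
The Satake isomorphism and Macdonald's formula state that $\mathbf e[\mu]\mapsto P_{\mu_+}$ is an isomorphism of algebras from $\mathbf e\mathcal H\mathbf e$ onto $\mathbb{C}[P]^W$ \cite{mac,nel-ram}.

For $\nu\in P$ define
\[
Z_\nu:=\sum_{\mu\in P}C^{\nu-y}(\mu-\nu)[\mu].
\]
We claim that $Z_{s\nu}=T_sZ_\nu$ whenever $k:=a(\nu)\geq0$. Write $c(\mu):=C^{\nu-y}(\mu-\nu)$ and $\bar c(\mu):=C^{\nu-sy}(\mu-\nu)$. Property (i) gives $Z_{s\nu}=\sum_\mu\bar c(\mu)[s\mu]$. Property (ii) applies with $\nu-sy$ and $\nu-y$ in the roles of $x$ and $x'$, and then $m=a(\mu)$. Hence $\bar c(\mu)=c(\mu)$ if $a(\mu)=0$, while
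\[
\bar c(\mu)=t_\alpha c(\mu),\qquad \bar c(s\mu)=c(s\mu)+(1-t_\alpha)c(\mu)\qquad\text{if } a(\mu)<0 .
\]
Comparison with Eq. \eqref{Ts} proves the claim.

If $\ell(w)=0$, then $wA=A$ and (i) gives $Z_{w\nu}=T_wZ_\nu$. If $\ell(sw)>\ell(w)$, then $a(w(0))\geq0$. By induction on the length, $Z_{w(0)}=T_wZ_0$ for all $w$. Taking $w\in W$ shows that $Z_0=\mathbf eZ_0\in\mathbf e\mathcal H\mathbf e$, and therefore $Z_\nu=[\nu]Z_0$ for all $\nu$. Let $F'$ be the image of $Z_0$ in $\mathbb{C}[P]^W$. Multiplying on the left by $\mathbf e$ we find
\[
F'P_\nu=\sum_\gamma C^{\nu-y}(\gamma)P_{(\nu+\gamma)_+}\qquad(\nu\in P^+).
\]
For $\nu$ deep in the dominant chamber the right-hand side is $\sum_\gamma\tau(-\gamma)F_\gamma P_{\nu+\gamma}$ by (iii), and this equals $FP_\nu$ by Eq. \eqref{P} and the invariance of $F$. So $F'=F$, and the theorem is the case $\nu=\lambda$.
\end{proof}

\section{Free modules attached to alcoves}\label{sec4}

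We now construct a Pieri system for $\chi_\omega$ when $t$ is constant. Let $S:=\mathbb{C}[\mathfrak h]$, let $S'$ be obtained from $S$ by inverting the roots, and let $K$ be the field of fractions. We grade $S'\otimes V$ by giving the linear forms degree $1$ and $V(\gamma)$ degree $-\hgt(\gamma)$. For a graded free $S$-module with a basis of degrees $k_1,k_2,\ldots$ we write $\rk_t:=\sum_jt^{k_j}$.

\begin{definition}\label{N:def}
For $x\in E^\circ$ and $\gamma\in\Pi$, let $M^x(\gamma)$ be the set of $v\in S\otimes V(\gamma)$ such that
\[
X_{-\alpha}^{\,j+\lfloor\langle x+\gamma,\alpha^\vee\rangle\rfloor}\,v\in\alpha^jS\otimes V
\]
for all $j\geq1$ and all $\alpha\in R$ with $\langle x+\gamma,\alpha\rangle>0$. We put
\[
N^x(\gamma):=\delta^x_\gamma M^x(\gamma),\qquad
\delta^x_\gamma:=\prod_{\substack{\alpha\in R^+\\ \langle x+\gamma,\alpha\rangle<0}}\alpha^{\langle\gamma,\alpha^\vee\rangle}\in S'.
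\]
\end{definition}

A second description of these modules will be convenient. For $\gamma,\gamma'\in\Pi$ write $\gamma'\prec_x\gamma$ if $\gamma-\gamma'$ is a multiple of a root and $|x+\gamma'|<|x+\gamma|$. Explicitly,
\begin{equation}\label{order}
\gamma-j\alpha\prec_x\gamma\iff j\ \text{lies strictly between}\ 0\ \text{and}\ \langle x+\gamma,\alpha^\vee\rangle .
\end{equation}
So the relation depends only on the alcove of $x$, and it totally orders the weights on any line parallel to a root.

For $\alpha\in R^+$ decompose $V$ into irreducible modules over $\mathfrak h+\mathbb{C}X_\alpha+\mathbb{C}X_{-\alpha}$, which we call $\alpha$-strings. The strings meeting $V(\gamma)$ provide a basis of $V(\gamma)$. For a vector $b$ of this basis let $\gamma+\varepsilon\alpha$ and $\gamma-\varphi\alpha$ be the extreme weights of its string, so $\varphi-\varepsilon=\langle\gamma,\alpha^\vee\rangle$. Define
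\begin{equation}\label{nx}
n^x_\alpha(b):=\varphi-\#\{\text{weights}\ \gamma'\ \text{of the string of}\ b\ \text{with}\ \gamma'\prec_x\gamma\}.
\end{equation}
With $p:=\langle x+\gamma,\alpha^\vee\rangle$, Eq. \eqref{order} gives
\begin{equation}\label{nx2}
n^x_\alpha(b)=\begin{cases}\max(\varphi-\lfloor p\rfloor,0)&\text{if } p>0,\\ \langle\gamma,\alpha^\vee\rangle+\max(\varepsilon-\lfloor-p\rfloor,0)&\text{if } p<0.\end{cases}
\end{equation}
The conditions of Definition \ref{N:def} for $\pm\alpha$ can be checked on each $\alpha$-string separately. Writing $v=\sum_bv_bb$ in the basis attached to $\alpha$, we conclude that
\begin{equation}\label{N2}
N^x(\gamma)=\{v\in S'\otimes V(\gamma)\mid \operatorname{ord}_{\alpha}v_b\geq n^x_\alpha(b)\ \text{for all}\ \alpha\in R^+\ \text{and all}\ b\},
\end{equation}
where $\operatorname{ord}_\alpha$ is the order of vanishing along $\alpha=0$.

These modules turn out to be the subquotients of one module that does not depend on $x$. Let $h\in S\otimes\mathfrak h$ be the generic element, which acts on $S\otimes V(\gamma)$ as multiplication by $\gamma$. Let $U^-$ be the unipotent group generated by the negative root vectors. If $\beta\in R^+$, then conjugation by $\exp(-c_\beta X_{-\beta}/\beta)$ removes the term $c_\beta X_{-\beta}$ from $h+\sum_{\alpha\in R^+}c_\alpha X_{-\alpha}$, and otherwise changes only terms whose root $\alpha$ has greater height. Hence there is an element $u\in U^-(S')$ with
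\begin{equation}\label{u}
\Ad(u)h=h+f ,
\end{equation}
and by construction it has degree $0$ on $S'\otimes V$. A regular element of $\mathfrak h$ has trivial centralizer in $U^-$. So $u$ is unique in $U^-(K)$, and its value at the point $\rho^\vee\in\mathfrak h$ is $\exp(f)$. For $I\subset\Pi$ put
\[
V_I:=\bigoplus_{\gamma\in I}V(\gamma),\qquad L:=u^{-1}(S\otimes V),\qquad L_I:=L\cap(K\otimes V_I).
\]
We call $I$ an \emph{$x$-ideal} if $\gamma'\prec_x\gamma\in I$ implies $\gamma'\in I$. For a subspace $U\subset V$, let $\dim_tU$ be given by Eq. \eqref{trt} with $\sigma=1$.

\begin{theorem}[Freeness]\label{free:thm}
Let $x\in E^\circ$.
\begin{itemize}
\item[(i)] The graded $S$-modules $N^x(\gamma)$ are free.
\item[(ii)] If $\gamma\notin I$ and both $I$ and $I\cup\{\gamma\}$ are $x$-ideals, then the projection onto $V(\gamma)$ induces an isomorphism $L_{I\cup\{\gamma\}}/L_I\cong N^x(\gamma)$.
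\item[(iii)] For every $x$-ideal $I$ we have $\dim_tV_I=\sum_{\gamma\in I}\rk_tN^x(\gamma)$.
\end{itemize}
\end{theorem}

The proof is given in the next section. We first deduce the main result.

\begin{proposition}\label{C:prp}
The numbers $C^x(\gamma):=\rk_tN^x(\gamma)$, extended by zero for $\gamma\notin\Pi$, form a Pieri system for $\chi_\omega$.
\end{proposition}

\begin{proof}
A lift of $w\in W$, acting on both $S$ and $V$, maps $M^x(\gamma)$ onto $M^{wx}(w\gamma)$ and preserves the polynomial degree. The remaining contribution to the degree is
\[
\deg\delta^x_\gamma-\hgt(\gamma)=-\frac12\sum_{\substack{\alpha\in R\\ \langle x+\gamma,\alpha\rangle>0}}\langle\gamma,\alpha^\vee\rangle ,
\]
which is invariant as well. This proves Property (i) of Definition \ref{system:def}. Property (iii) holds because $N^x(\gamma)=S\otimes V(\gamma)$ for $x$ deep in the dominant chamber.

Let $x,x',\alpha,k,m$ be as in Property (ii), and let $\gamma\in\Pi$. By Eq. \eqref{order}, the predecessors of $\gamma$ are the same for $x$ and $x'$ if $m=0$. If $m<0$, then $\gamma$ has for $x'$ the one extra predecessor $\gamma-m\alpha$. This weight occurs in every string in the direction $\pm\alpha$ that meets $V(\gamma)$, since $0<-m\leq-\langle\gamma,\alpha^\vee\rangle$. By Eqs. \eqref{nx} and \eqref{N2},
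\begin{equation}\label{shift}
N^{x'}(\gamma)=N^x(\gamma)\quad\text{if } m=0,\qquad N^{x'}(\gamma)=\alpha^{-1}N^x(\gamma)\quad\text{if } m<0 .
\end{equation}
It remains to prove Eq. \eqref{wc2}, for any $\gamma\in P$ with $m<0$. Let $y$ be an interior point of the common wall of the two alcoves. If $\gamma''$ precedes $\gamma'$ for $x$ or for $x'$, then $|y+\gamma''|\leq|y+\gamma'|$. Equality forces $\gamma''=\gamma'-(\langle\gamma',\alpha^\vee\rangle+k)\alpha$. Hence
\[
I':=\{\gamma'\in\Pi\mid |y+\gamma'|<|y+\gamma|\}\quad\text{and}\quad I:=I'\cup(\Pi\cap\{\gamma,\gamma-m\alpha\})
\]
are ideals for both $x$ and $x'$. By Theorem \ref{free:thm}(iii), both sides of Eq. \eqref{wc2} equal $\dim_tV_I-\dim_tV_{I'}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main:thm}]
Take $x=\lambda+\epsilon\rho^\vee$ with $\epsilon>0$ small. Suppose that $\gamma'\prec_x\gamma$, with $\gamma-\gamma'$ a multiple of $\alpha$. Letting $\epsilon\to0$ gives $|\lambda+\gamma'|\leq|\lambda+\gamma|$. So $\lambda+\gamma'$ lies on the segment from $\lambda+\gamma$ to its reflection $s_\alpha(\lambda+\gamma)$, and thus $(\lambda+\gamma')_+\leq(\lambda+\gamma)_+$.

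Fix $\nu\in P^+$ such that $(\lambda+\gamma_i)_+=\nu$ exactly for $a<i\leq b$, where $a<b$. By what we just saw, the spans $U_a$ and $U_b$ of the first $a$ and the first $b$ basis vectors are of the form $V_I$ for $x$-ideals $I$. By Theorem \ref{system:thm}, Proposition \ref{C:prp} and Theorem \ref{free:thm}(iii), the coefficient of $P_\nu$ in $\chi_\omega P_\lambda$ is $\dim_tU_b-\dim_tU_a$, and no other $P_\nu$ occur. Finally, the space of vectors of depth $\leq k$ gains a dimension in passing from $U_{i-1}$ to $U_i$ precisely when $k\geq d_i$. Hence $\dim_tU_i-\dim_tU_{i-1}=t^{d_i}$.
\end{proof}

\begin{remark}
If $x=\lambda+\epsilon\rho^\vee$ and $\lambda+\gamma$ is dominant, then $N^x(\gamma)$ consists of the $v\in S\otimes V(\gamma)$ such that $\alpha^j$ divides $X_\alpha^{j+\langle\lambda,\alpha^\vee\rangle}v$ for all $\alpha\in R^+$ and $j\geq1$. Its constant elements form the space by which Parthasarathy, Ranga Rao and Varadarajan compute the multiplicity of $\chi_{\lambda+\gamma}$ in $\chi_\omega\chi_\lambda$ \cite{prv}. In this sense our Pieri formula is a $t$-analogue of their rule.
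\end{remark}

\section{Proof of the freeness theorem}\label{sec5}

Call a total order on $\Pi$ \emph{$x$-admissible} if its initial segments are $x$-ideals. Given such an order, let $G(\gamma):=L_{I\cup\{\gamma\}}/L_I$, where $I$ is the set of weights before $\gamma$. We regard $G(\gamma)$ as a submodule of $S'\otimes V(\gamma)$ by projection. Theorem \ref{free:thm} rests on three facts.

\begin{proposition}\label{local:prp}
For every $x$-admissible order, $N^x(\gamma)$ is the intersection of the localizations $G(\gamma)_{\mathfrak p}$ at the prime ideals $\mathfrak p\subset S$ of height one.
\end{proposition}

\begin{proposition}\label{global:prp}
There is an $x$-admissible order for which all $G(\gamma)$ are free.
\end{proposition}

\begin{proposition}\label{special:prp}
If $L_I$ and $L/L_I$ are free, then $\rk_tL_I=\dim_tV_I$.
\end{proposition}

A free $S$-module is the intersection of its localizations in height one. So $G(\gamma)=N^x(\gamma)$ for the order of Proposition \ref{global:prp}. This proves Part (i), and shows that the Hilbert series of the $N^x(\gamma)$ add up to that of $L$. For any other admissible order, $G(\gamma)\subset N^x(\gamma)$ by Proposition \ref{local:prp}, and the Hilbert series of the $G(\gamma)$ also add up to that of $L$. Hence all these inclusions are equalities. Any chain of $x$-ideals can be refined to an admissible order, by sorting the weights between consecutive members according to $|x+\gamma|$. This gives Part (ii). It also shows that $L_I$ and $L/L_I$ are free for every $x$-ideal $I$, with $\rk_tL_I=\sum_{\gamma\in I}\rk_tN^x(\gamma)$. Part (iii) now follows from Proposition \ref{special:prp}.

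\subsection{Proof of Proposition \ref{local:prp}}
If $\mathfrak p$ contains no root, then $u\in U^-(S_{\mathfrak p})$. So $L_{\mathfrak p}=S_{\mathfrak p}\otimes V$ and $G(\gamma)_{\mathfrak p}=S_{\mathfrak p}\otimes V(\gamma)$.

Let $\mathfrak p=(\alpha)$ with $\alpha\in R^+$. The other positive roots are units in $S_{\mathfrak p}$. The procedure leading to Eq. \eqref{u} therefore gives $u'\in U^-(S_{\mathfrak p})$ and $c\in S_{\mathfrak p}$ with
\[
h+f=\Ad(u')(h+cX_{-\alpha}).
\]
The element $c$ is a unit. Otherwise $h_0+f$ would be conjugate to the singular element $h_0$ for generic $h_0\in\ker\alpha$, whereas all elements of $\mathfrak h+f$ are regular \cite{kos}. Put $\varpi:=\alpha/c$. By uniqueness $u=u'\exp(X_{-\alpha}/\varpi)$, and so
\[
L_{\mathfrak p}=\exp(-X_{-\alpha}/\varpi)(S_{\mathfrak p}\otimes V).
\]
This module and its submodules $(L_I)_{\mathfrak p}=L_{\mathfrak p}\cap(K\otimes V_I)$ are direct sums over the $\alpha$-strings.

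Consider the string of a basis vector $b\in V(\gamma)$. Identify it with $\mathbb{C}[X]/(X^{m+1})$, where $m=\varepsilon+\varphi$, so that $X_{-\alpha}$ acts as $X$ and $b=X^\varepsilon$. The weight $\gamma$ and its predecessors in the string form an interval, of which $\gamma$ is an endpoint. By Lemma \ref{rankone:lem} and Eq. \eqref{nx}, the string contributes $\alpha^{n^x_\alpha(b)}S_{\mathfrak p}\,b$ to $G(\gamma)_{\mathfrak p}$. The proposition now follows from Eq. \eqref{N2}.

\subsection{Proof of Proposition \ref{global:prp}}
Let $B$ be a free $S$-module with an endomorphism $c$ that is diagonalizable over $K$, with eigenvalues in $\Pi\subset S$. For $I\subset\Pi$ let $B_I$ be the intersection of $B$ with the sum of the eigenspaces whose eigenvalue lies in $I$. For $B=S\otimes V$ and $c=h+f$ we have $B_I=uL_I$.

Let $\mathrm{Gr}$ be the affine Grassmannian of the complex adjoint group whose maximal torus $\mathbb T$ has cocharacter lattice $P$ and coroots $R$. Let $\mathcal X\subset\mathrm{Gr}$ be the Schubert variety of $\omega$. Its $\mathbb T$-fixed points are the $z^\gamma$, $\gamma\in\Pi$. We use the following theorem of Ginzburg \cite{gin} and Yun and Zhu \cite[Lemma 2.2 and Section 5]{yun-zhu}. Identify $H_{\mathbb T}^*(\mathrm{pt},\mathbb{C})$ with $S$ by a suitable multiple of the inner product. Then the equivariant first Chern class $c$ of the determinant line bundle restricts to $\gamma$ at $z^\gamma$, and there is an $S$-linear isomorphism
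\[
B:=IH_{\mathbb T}^*(\mathcal X,\mathbb{C})\cong S\otimes V
\]
under which $c$ acts as $h+e$, with $e$ a sum of nonzero root vectors for the simple roots.

Choose a lift of the longest element $w_0\in W$ that carries $e$ to $f$. Acting on both $S$ and $V$, it maps $B_I$ onto $uL_{w_0I}$. Moving $x$ within its alcove, we may assume that $y:=-w_0x$ is rational and that the distances $|\gamma-y|$, $\gamma\in\Pi$, are distinct. It suffices to show that $B/B_I$ is projective for every set of the form $I=\{\gamma\in\Pi\mid|\gamma-y|\leq\varrho\}$. Indeed, for the admissible order given by $|x+\gamma|$ the $G(\gamma)$ are then graded projective modules, and hence free.

Let $\pi:Y\to\mathcal X$ be a Bott-Samelson resolution. By the equivariant decomposition theorem \cite{ber-lun}, $B$ is a direct summand of $H:=H^*_{\mathbb T}(Y,\mathbb{C})$ as an $S[c]$-module. So $B/B_I$ is a direct summand of $H/H_I$, and it is enough to show that the latter is free.

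The variety $Y$ is smooth and projective. It carries an action of $\mathbb T\times\mathbb{C}^*$, the second factor acting by loop rotation. There are finitely many $\mathbb T$-fixed points $p$, and the tangent weights at these points are real affine roots. Write $\pi(p)=z^{\gamma(p)}$. By the localization theorem $K\otimes_SH=\bigoplus_pK$, and $c$ acts on the summand of $p$ as $\gamma(p)$.

Identify the standard apartment with $E$ so that $z^\gamma$ is the vertex $\gamma$. Let $\eta$ be a cocharacter of $\mathbb T\times\mathbb{C}^*$ whose pairing with each affine root $a$ is a fixed positive multiple of $a(y)$. As $y\in E^\circ$, the fixed points of $\eta$ in $Y$ are just the points $p$. Their attracting sets $Y_p$ form a paving by affine spaces \cite{bia}, so the classes $[\overline{Y_p}]$ are an $S$-basis of $H$.

In $\mathrm{Gr}$, the attracting set of $z^\gamma$ is its orbit under the Iwahori subgroup of the alcove of $y$. The closure of this orbit contains $z^{\gamma'}$ only if $\gamma'$ lies below $\gamma$ in the Bruhat order based at that alcove. That order is generated by reflecting a point in a hyperplane that separates it from $y$, and such a reflection decreases the distance to $y$. Hence $[\overline{Y_p}]\in H_I$ whenever $\gamma(p)\in I$. These classes span a direct summand of $H$ of the same rank as $H_I$, so they span $H_I$. The remaining classes give a basis of $H/H_I$.

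\subsection{Proof of Proposition \ref{special:prp}}
The module $uL_I$ is a graded direct summand of $S\otimes V$ of rank $\dim V_I$. Choose a homogeneous basis $b_j$, of degrees $k_j$, and view its members as polynomial maps from $\mathfrak h$ to $V$. The vectors $b_j(0)$ are linearly independent and have degree $k_j$ in $V$. The difference $b_j(\rho^\vee)-b_j(0)$ has components of smaller degree only. So the $b_j(\rho^\vee)$ have linearly independent leading terms. They lie in $\exp(f)V_I$, because $u$ takes the value $\exp(f)$ at $\rho^\vee$, and therefore form a basis of that space. It follows that $\dim_tV_I=\sum_jt^{k_j}$.

\section{Closed forms and unequal parameters}\label{sec6}

For $x=\lambda+\epsilon\rho^\vee$, Eqs. \eqref{n} and \eqref{nx2} give
\begin{equation}\label{nl}
n^x_\alpha(b)=n(\langle\lambda,\alpha^\vee\rangle,\varepsilon,\varphi).
\end{equation}
By Theorem \ref{system:thm} and Proposition \ref{C:prp}, the two closed forms will follow once $\rk_tN^x(\gamma)$ has been computed for this $x$.

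\subsection{Proof of Theorem \ref{small:thm}}
Since $\omega$ is small, every string has $\varepsilon+\varphi\leq2$. In this range $n(l,\varepsilon,\varphi)$ vanishes, except that $n(0,2,0)=-1$ and $n(0,1,1)=1$. The first exception occurs for the roots counted by $\kappa_\lambda(\gamma)$, and then for all strings meeting $V(\gamma)$. The second occurs for $\alpha\in R':=R_\lambda\cap R_\gamma$. For these roots $s_\alpha b=(-1)^\varepsilon b$. By Eq. \eqref{N2}, $N^x(\gamma)$ is therefore obtained from
\[
M:=\{v\in S\otimes V(\gamma)\mid v\equiv(1\otimes s_\alpha)v\ \mathrm{mod}\ \alpha\ \text{for all}\ \alpha\in R'\}
\]
on dividing by $\kappa_\lambda(\gamma)$ roots.

The map $a\otimes a'\mapsto(a\,w(a'))_{w\in W'}$ identifies $S\otimes_{S^{W'}}S$ with the ring of tuples $(g_w)_{w\in W'}$ in $S$ such that $g_w\equiv g_{s_\alpha w}$ mod $\alpha$ for all $w\in W'$ and $\alpha\in R'$. (These are the two standard presentations of the equivariant cohomology of a flag variety \cite{gui-hol-zar}.) The action of $W'$ on the second tensor factor becomes right translation of the index $w$. After tensoring with $V(\gamma)$, the invariant tuples are those of the form $((1\otimes w^{-1})v)_{w}$, and the congruences say that $v\in M$. Thus
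\[
M\cong S\otimes_{S^{W'}}(S\otimes V(\gamma))^{W'} .
\]
By Molien's formula this module has graded rank $t^{-\hgt(\gamma)}F_{\lambda,\gamma}(t)$, as required.

\begin{remark}\label{G2:rem}
If $\dim V(\gamma)=1$, then for any $\omega$ Eq. \eqref{N2} shows that $\rk_tN^x(\gamma)$ is the power of $t$ with exponent
\[
-\hgt(\gamma)+\sum_{\alpha\in R^+}n(\langle\lambda,\alpha^\vee\rangle,\varepsilon_\alpha,\varphi_\alpha),
\]
where $\gamma+\varepsilon_\alpha\alpha$ and $\gamma-\varphi_\alpha\alpha$ are the extreme weights of the $\alpha$-string through $V(\gamma)$. This covers the symmetric powers in type $A$ (cf. \cite{kon-lau}) and the nonzero weights of any adjoint representation. For the zero weight of the latter the above proof applies unchanged, and gives $\sum_jt^{m_j-1}$ with $m_j$ the degrees of $W_\lambda$ on $E$. So we have closed forms for all fundamental characters of $G_2$ as well as for those of the classical types.
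\end{remark}

\subsection{Proof of Theorem \ref{crystal:thm}}
Let $\alpha\in R^+$ be not simple and put $l=\langle\lambda,\alpha^\vee\rangle$. By assumption every $\alpha$-string has $\varepsilon+\varphi\leq l+1$, and then $n(l,\varepsilon,\varphi)=0$. For simple $\alpha$ and fixed $\gamma$, the number in Eq. \eqref{nl} increases weakly with $\varepsilon$. The condition for $\alpha$ in Eq. \eqref{N2} thus depends only on the filtration of $V(\gamma)$ by the kernels of the powers of $X_\alpha$. The dual canonical basis of $V$ is indexed by the crystal, and for each simple $\alpha$ its members with $\varepsilon_\alpha(b)<k$ span $\ker X_\alpha^k$ \cite{kas}. Hence $N^x(\gamma)$ has the basis
\[
\Bigl(\prod_{\alpha\ \mathrm{simple}}\alpha^{\,n(\langle\lambda,\alpha^\vee\rangle,\varepsilon_\alpha(b),\varphi_\alpha(b))}\Bigr)b,\qquad\mathrm{wt}\,b=\gamma .
\]

\subsection{Proof of Proposition \ref{sharp:prp}}
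(i) As $t\to0$ we have $t^{-\hgt(\nu)}P_\nu\to\chi_\nu$, by Weyl's character formula. So if $F=FP_0=\sum_\nu c_\nu(t)P_\nu$, then $t^{\hgt(\nu)}c_\nu(t)$ tends to the coefficient of $\chi_\nu$ in $F$.

(ii) First let $R$ have rank two. Then $\chi_\omega=cP_\omega+c'$, and comparing leading terms gives $c=\tau(-\omega)W(t)/W_\omega(t)$. Explicitly,
\[
c=\frac{(1+t_l)(1+t_st_l)}{t_st_l}\quad\text{for } B_2,\qquad
c=\frac{(1+t_s)(1+t_st_l+t_s^2t_l^2)}{t_s^2t_l}\quad\text{for } G_2 .
\]
On the positive short roots $\tau$ takes the values $t_s,t_st_l$ for $B_2$ and $t_s,t_st_l,t_s^2t_l$ for $G_2$. Evaluation at $e^\mu\mapsto\tau(\mu)$ now gives $c'=t_s-t_l+t_s^{r-1}t_l$.

In general, let $R_J$ be the subsystem generated by the two simple roots of the multiple bond. Take $\lambda$ orthogonal to $R_J$ and far from the other walls. Summing first over $W_J$ in Eq. \eqref{P}, we see that the coefficient of $P_\lambda$ in $\chi_\omega P_\lambda$ is the coefficient of $1$ when $\chi_\omega$ is expanded in the spherical functions of $R_J$. Only the weights in $\mathbb{Z}R_J$ contribute to it. They make up the character just considered, plus the constant $n_s-1$.

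\subsection{Proof of Theorem \ref{folded:thm}}
We take traces of $\sigma$ in the constructions of Section \ref{sec4} for $\tilde R$ and $\tilde V$, a device familiar from Hecke algebras with unequal parameters \cite{lus}. A root $\alpha\in R$ is the sum of a $\sigma$-orbit $O_\alpha$ of mutually orthogonal roots, and $t_\alpha=t^{|O_\alpha|}$. The roots of $\tilde R$ whose coroots restrict to $\alpha^\vee$ on $E$ are exactly those in $O_\alpha$. In particular $E^\circ\subset\tilde E^\circ$.

Let $\sigma$ act on both factors of $S\otimes\tilde V$, where now $S=\mathbb{C}[\tilde{\mathfrak h}]$. It commutes with $h$ and $f$, and hence with $u$. For a graded $S$-module $N=\bigoplus_kN_k$ with a compatible action of $\sigma$ put
\[
\rk_t^\sigma N:=\det(1-t\sigma\,|\,\tilde E)\sum_kt^k\tr(\sigma\,|\,N_k).
\]
This is additive in exact sequences. If $N$ is free, with a homogeneous basis of eigenvectors of degrees $k_j$ and eigenvalues $\zeta_j$, it equals $\sum_j\zeta_jt^{k_j}$. For $x\in E^\circ$ and $\gamma\in P\cap\tilde\Pi$ set $C^x(\gamma):=\rk_t^\sigma N^x(\gamma)$, and put $C^x(\gamma):=0$ for the other $\gamma\in P$. We claim that
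\begin{equation}\label{trace}
\tr_t\tilde V_I=\sum_{\gamma\in I\cap P}C^x(\gamma)\qquad\text{for every $\sigma$-stable $x$-ideal } I .
\end{equation}
The points $0$ and $\tilde\rho^\vee$ are fixed by $\sigma$. So the proof of Proposition \ref{special:prp}, with a basis of eigenvectors, gives $\tr_t\tilde V_I=\rk_t^\sigma L_I$. Now build up $I$ by adding one $\sigma$-orbit $O$ at a time, in the order of $|x+\gamma|$. Let $I'$ be the ideal reached before $O$ is added. For each $\gamma\in O$ the set $I'\cup\{\gamma\}$ is an $x$-ideal. By Theorem \ref{free:thm}(ii), $L_{I'\cup O}/L_{I'}$ contains $\bigoplus_{\gamma\in O}N^x(\gamma)$ and has the same Hilbert series, so the two are equal. Since $\sigma$ permutes the summands, the trace vanishes unless $O$ is a single weight. This proves Eq. \eqref{trace}.

Next we check that $C$ is a Pieri system for $\chi_\omega$ and the root system $R$. Property (i) follows as in Proposition \ref{C:prp}, because $\delta^x_\gamma$ is $\sigma$-invariant and the elements of $W$ have $\sigma$-invariant lifts. Property (iii) follows from the identity $\tau(\gamma)=t^{\langle\gamma,\tilde\rho^\vee\rangle}$ and Jantzen's twining formula \cite{jan}
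\[
\chi_\omega=\sum_{\gamma\in P}\tr(\sigma\,|\,\tilde V(\gamma))e^\gamma .
\]
In Property (ii), the points $x$ and $x'$ are separated by the hyperplanes $\langle\cdot,\beta^\vee\rangle=k$, $\beta\in O_\alpha$, and by no others. So Eq. \eqref{shift} holds with the $\sigma$-invariant product $\prod_{\beta\in O_\alpha}\beta$ in place of $\alpha$. This settles the case $m=0$ and Eq. \eqref{wc1}. For Eq. \eqref{wc2}, define $I'$ as in the proof of Proposition \ref{C:prp}. Let $I$ be obtained by adding to $I'$ all weights of $\tilde V$ of the form $\gamma-m\sum_{\beta\in O'}\beta$ with $O'\subset O_\alpha$. Both sets are $\sigma$-stable ideals for $x$ and for $x'$. Of the added weights, only $\gamma$ and $\gamma-m\alpha$ can be fixed by $\sigma$. Thus Eq. \eqref{wc2} follows from Eq. \eqref{trace}.

Finally take $x=\lambda+\epsilon\tilde\rho^\vee$. As in the proof of Theorem \ref{main:thm}, the weights of $\tilde V_{\leq\nu}$ and of $\tilde V_{<\nu}$ form $x$-ideals, and these are $\sigma$-stable. For $\mu\in P$ the weight $\mu_+$ is the same for $R$ and for $\tilde R$. The theorem now follows from Theorem \ref{system:thm} and Eq. \eqref{trace}.

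\appendix

\section{A computation in rank one}

\begin{lemma}\label{rankone:lem}
Let $A\supset\mathbb{Q}$ be a discrete valuation ring with uniformizer $\varpi$ and field of fractions $K$. Let $0\leq a\leq b\leq m$ and $j\in\{a,b\}$. Consider the elements of the form $\sum_{i=a}^bc_iX^i$ in the lattice
\[
\exp(-X/\varpi)\cdot A[X]/(X^{m+1})\subset K[X]/(X^{m+1}).
\]
Their coefficients $c_j$ form the fractional ideal $\varpi^{m-j-(b-a)}A$.
\end{lemma}

\begin{proof}
Put $s:=b-a$. To $\sum_{i=a}^bc_iX^i$ we attach the polynomial
\[
g(z):=\sum_{i=a}^bc_i\varpi^i\prod_{k=a}^{i-1}(z-k).
\]
This is a bijection onto the polynomials over $K$ of degree at most $s$. For $a\leq k\leq m$, the coefficient of $X^k$ in $\exp(X/\varpi)\sum_ic_iX^i$ is $\varpi^{-k}g(k)/(k-a)!$. So the element lies in the lattice if and only if $g(k)\in\varpi^kA$ for $a\leq k\leq m$.

Let $\ell_{m-s},\ldots,\ell_m\in\mathbb{Q}[z]$ be the Lagrange polynomials for the nodes $m-s,\ldots,m$. The conditions at these nodes say that $g\in\sum_k\varpi^kA\,\ell_k$. They force $g\in\varpi^{m-s}A[z]$, and so imply the other conditions. Now $c_a\varpi^a=g(a)$, and $c_b\varpi^b$ is the coefficient of $z^s$ in $g$. The polynomial $\ell_{m-s}$ has degree $s$, and it does not vanish at $a$ because $a\leq m-s$. Hence in both cases $c_j\varpi^j$ ranges over $\varpi^{m-s}A$.
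\end{proof}

\end{document}
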